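\documentclass{amsart}
\usepackage{amsmath,amssymb,hyperref}

\theoremstyle{plain}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{defn}[subsection]{Definition}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{cor}[subsection]{Corollary}
\theoremstyle{definition}
\newtheorem{exm}[subsection]{Example}
\numberwithin{equation}{section}

\newcommand{\F}{{\mathbb F}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\Fqstar}{\F_q^{\,*}}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\GL}{GL}

\begin{document}

\title{Minkowski sums and the minimum distance of random toric codes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A generalized toric code is obtained by evaluating a set of monomials at the
$N=(q-1)^n$ points of $(\Fqstar)^n$. For fixed $q$, these codes are known to be
asymptotically bad. We show that they come within logarithmic factors of being
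good: at every rate $0<R<1$, a random such code has minimum distance of order
$N/(\log N\log\log N)$. When $q-1$ is not a prime power we obtain an asymptotic
formula, and its value is attained by a {\it Minkowski sum} of segments. When
$q$ is odd, no generalized toric code does better by more than a factor
$O(\log\log N)$. The proof rests on a new count of the sparse polynomials that
vanish on most of the torus. The count also gives a Gilbert--Varshamov type
bound for these codes, and binary abelian codes of length $3^n$ with nearly
linear minimum distance.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:one}

The toric code of a lattice polytope $P\subset[0,q-2]^n$, introduced for $n=2$
by J.~Hansen \cite{jh}, is spanned by the monomials whose exponents are lattice
points of $P$. Ruano \cite{r} extended the construction to arbitrary sets of
exponents. Both versions have produced record codes over small fields
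(\cite{j}, \cite{l}, \cite{bk}). We write $\Z_m=\Z/m\Z$, and assume $q\ge3$
throughout.

\begin{defn}
Let $m=q-1$ and $S\subseteq\Z_m^n$. The generalized toric code $C_S$ is the
space of functions on $(\Fqstar)^n$ spanned by the monomials $x^a$, $a\in S$.
It has block length $N=m^n$ and dimension $|S|$. We write $d(C_S)$ for its
minimum distance, and call $|S|/N$ its rate and $d(C_S)/N$ its relative
distance. If $S$ is the set of lattice points of a polytope
$P\subset[0,q-2]^n$, we write $C_P$.
\end{defn}

For $q=3$ the two versions agree, because every subset of $\{0,1\}^n$ is the
set of lattice points of its convex hull.

A Minkowski sum inside $S$ gives polynomials that factor, and hence codewords
of small weight. Little and Schenck \cite{ls} showed that for a fixed polygon
and large $q$, the codewords of least weight arise in this way; see also
\cite{ss1}. In the opposite range, where $q$ is fixed and $n$ grows, Soprunov
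and Soprunova \cite{ss2} asked for a good family of toric codes, that is, one
with rate and relative distance bounded away from zero. It was conjectured in
\cite{dhjm} that none exists, and Bell, Monahan, Satriano, Situ and Xie
\cite{bmssx} proved this. They showed that a set of exponents of fixed positive
density contains an affine cube of dimension $(1-o(1))\log_2n$, and that this
dimension is best possible.

This leaves open how good toric codes can be. The cubes of \cite{bmssx} only
show that $d\le N/(\log N)^{c}$ at positive rate, with $c=c(q)>0$. The
constructions known to us give $d\le N^{1-c}$. Moreover, avoiding large
Minkowski sums does not by itself give a lower bound on $d$, since for fixed
$q$ the Hasse--Weil bound no longer controls irreducible polynomials. Our main
theorem says that for a random set of exponents, Minkowski sums govern the
minimum distance all the same. A {\it random set of density $R$} contains each
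element independently with probability $R$.

\begin{thm}\label{mainth}
Fix $0<R<1$. Let $n\to\infty$, and let $q$ be fixed or, more generally, satisfy
$\ln q\le n^{1/4}$. Let $S\subseteq\Z_{q-1}^n$ be a random set of density $R$,
and put
$$D=\frac{\ln(1/R)}{n\ln(qn)}\,(q-1)^n.$$
With probability tending to $1$, the code $C_S$ has rate $R+o(1)$ and the
following statements hold.
\begin{enumerate}
\item $d(C_S)\ge(1-o(1))D$.
\item If a fixed prime $\ell$ divides $q-1$, then $d(C_S)\le(\ell+o(1))D$.
\item If two fixed distinct primes divide $q-1$, then $d(C_S)=(1+o(1))D$.
\end{enumerate}
The upper bounds come from Minkowski sums of segments contained in $S$.
\end{thm}

Here sums are taken in $\Z_{q-1}^n$. For every fixed $q$, the theorem shows
that $d(C_S)$ has order $N/(\log N\log\log N)$. The same method describes the
tradeoff between rate and distance. Let
$$H(\theta)=\theta\ln(q-1)-\theta\ln\theta-(1-\theta)\ln(1-\theta).$$
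This function is concave on $[0,1]$ and increasing on $[0,1-1/q]$, and
$H(\theta)\le\theta\ln(eq/\theta)$.

\begin{thm}\label{tradeoff}
Let $R_{q,n}(\delta)$ be the largest rate of a generalized toric code on
$(\Fqstar)^n$ with relative distance at least $\delta$. There are absolute
constants $c,C>0$ such that for all $q$, all $n\ge1$ and all
$0<\delta\le1-1/q$,
$$R_{q,n}(\delta)\ge c\exp\big(-(n+C\ln^3(qn))H(\delta)\big).$$
If $q$ is odd, then also $R_{q,n}(\delta)\le4\cdot2^{-\delta n}$.
\end{thm}

So for fixed odd $q$ and fixed rate, the best relative distance lies between
constant multiples of $1/(n\log n)$ and $1/n$. We do not close this remaining
gap. For $q=3$, both theorems are statements about codes from polytopes. For
$q\ge4$ one cannot restrict to polytopes: we show in \S 4 that a code $C_P$ of
fixed rate greater than $1/2$ has relative distance at most $e^{-c\sqrt n}$.

The upper bounds are proved in \S 2 by known techniques. In \S 3 we collect the
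elementary tools for the lower bounds. The new ingredient is
Proposition~\ref{count} in \S 5, which shows that at most about
$\exp(rnH(\delta))$ polynomials with $r$ terms vanish on a fraction $1-\delta$
or more of the torus. We end with applications to abelian codes.

The closest earlier work concerns the complex numbers. The code $C_S$ is the
kernel of a random set of rows of a Fourier matrix, and sparse vectors in such
kernels are studied in compressed sensing (see \cite{rv}). B\l asiok, Lopatto,
Luh, Marcinek and Rao \cite{bllmr} showed that subgroups give sparse kernel
vectors. Burstein, Iosevich and Krause \cite{bik} recently proved a sampling
bound of the matching order. Haviv and Regev \cite{hr} counted Boolean
functions with few real Fourier coefficients and small support. The arguments
of \cite{rv}, \cite{bik} and \cite{hr} depend on Parseval's identity and on
approximation in norm, which are not available over $\F_q$.

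Our count combines two older ideas. The first is to bound the number of words
of small weight in a group code by averaging over translates of an information
set (\cite{p}, \cite{bm}). The second is to interpolate a sparse polynomial one
variable at a time \cite{z}, using its values along geometric progressions
\cite{bt}. We show that a typical polynomial of the kind being counted can be
recovered from about $nr$ of its values, most of which are zero, together with
a small amount of further information.

\section{Minkowski sums}\label{sec:two}

If $f$ has exponents in $A$ and $g$ has exponents in $B$, then $fg$ has
exponents in the Minkowski sum $A+B=\{a+b:a\in A,\ b\in B\}$. By a
{\it segment} in $\Z_m^n$ we mean a translate of a set $\{0,v,\ldots,tv\}$.
Every coset of a subgroup is a Minkowski sum of segments.

\begin{prop}\label{upper}
If $S$ contains a coset $a+\Lambda$ of a subgroup $\Lambda\subseteq\Z_m^n$,
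then $d(C_S)\le N/|\Lambda|$.
\end{prop}

\begin{proof}
Write $\Lambda$ as a direct sum of cyclic groups with generators $v_i$ of order
$r_i$. The codeword
$$x^a\sum_{v\in\Lambda}x^v=x^a\prod_i\big(1+x^{v_i}+\cdots+x^{(r_i-1)v_i}\big)$$
is nonzero exactly where $x^v=1$ for all $v\in\Lambda$. These points form a
subgroup of index $|\Lambda|$.
\end{proof}

The next statement is the standard cube argument; compare \cite{bq} and
\cite{bmssx}.

\begin{prop}\label{cube}
If $q$ is odd and $C_S$ has rate $R>0$, then $d(C_S)/N<\log_2(4/R)/n$.
\end{prop}

\begin{proof}
The $2$-torsion subgroup $V$ of $\Z_m^n$ is isomorphic to $\F_2^n$. After a
translation, $S$ has density at least $R$ in $V$. We construct subspaces
$\Lambda_i\subseteq V$ of dimension $i$ such that the set
$A_i\subseteq V/\Lambda_i$ of cosets contained in $S$ has density
$\sigma_i\ge2(R/2)^{2^i}$. Start with $\Lambda_0=0$.

Suppose that $2^i\le n/\log_2(4/R)$. Then $i+2^i\log_2(2/R)\le n$, so
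$|A_i|\ge2$. By averaging, some nonzero $v\in V/\Lambda_i$ satisfies
$$|A_i\cap(A_i+v)|\ge|A_i|(|A_i|-1)/2^{n-i}\ge\tfrac12\sigma_i^2\,2^{n-i}.$$
Adjoining $v$ gives $\Lambda_{i+1}$ with $\sigma_{i+1}\ge\sigma_i^2/2$, as
required. We can therefore continue until $2^i>n/\log_2(4/R)$, and then apply
Proposition~\ref{upper}.
\end{proof}

A random set contains somewhat larger cosets. We use the second moment method,
as in \cite{bllmr}.

\begin{prop}\label{cosets}
Fix $0<\varepsilon<1$, and let $S$ be as in Theorem~\ref{mainth}. Let $r=r(n)$
be an integer all of whose prime factors divide $m=q-1$, and suppose that
$$2n\le r\le(1-\varepsilon)\frac{n\ln(qn)}{\ln(1/R)}.$$
Then $S$ contains a coset of a subgroup of order $r$ with probability tending
to $1$.
\end{prop}

\begin{proof}
Write $r=\prod\ell^{j_\ell}$ and $j=\max j_\ell$. For large $n$ we have
$r\le n^2$, so $j\le2\log_2n$. Choose a subgroup
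$\Lambda=\bigoplus\Lambda_\ell$ by taking, independently for each $\ell\mid r$,
a uniformly random $j_\ell$-dimensional subspace $\Lambda_\ell$ of the
$\ell$-torsion subgroup $\F_\ell^n\subseteq\Z_m^n$. Let $Q$ be a uniformly
random coset of $\Lambda$, and let $(\Lambda',Q')$ be an independent copy of
$(\Lambda,Q)$. If $X$ is the number of cosets of this type contained in $S$,
then
$$\E X^2/(\E X)^2=\E\,R^{-|Q\cap Q'|}.$$

The space $\Lambda_\ell$ contains at most $\ell^{ij}$ linearly independent
$i$-tuples, and each lies in $\Lambda'_\ell$ with probability at most
$\ell^{-i(n-j)}$. Hence $|\Lambda\cap\Lambda'|=s$ with probability at most
$s^{-(n-2j)}$. Given $\Lambda$ and $\Lambda'$, the two cosets meet with
probability at most $r^2/m^n$, and in that case
$|Q\cap Q'|=|\Lambda\cap\Lambda'|$. Thus
$$\E X^2/(\E X)^2\le1+r^{2j+2}\sum_{s=1}^rR^{-s}(sm)^{-n}.$$

The function $s\ln(1/R)-(1-\varepsilon)n\ln(sm)$ is convex in $s$. It is
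negative at $s=1$ for large $n$, and it is at most $0$ at $s=r$ because
$rm\ge qn$. So each term of the sum is at most $(sm)^{-\varepsilon n}$, and
$$\E X^2/(\E X)^2\le1+r^{2j+3}2^{-\varepsilon n}=1+o(1).$$
Chebyshev's inequality finishes the proof.
\end{proof}

\section{First results and examples}\label{sec:three}

Two standard families show how far the usual constructions are from
Proposition~\ref{cube}.

\begin{exm}
The code of the box $\prod[0,e_i]$ is a tensor product of Reed--Solomon codes.
The product of its rate and its relative distance is
$$\prod_i\frac{(e_i+1)(m-e_i)}{m^2}\le(9/16)^n.$$
For $q=3$, the polytope $\{a\in[0,1]^n:\sum a_i\le t\}$ gives the multilinear
polynomials of degree at most $t$, and $d=2^{n-t}$. Positive rate forces
$t\ge n/2-O(\sqrt n)$, so $d\le N^{1/2+o(1)}$.
\end{exm}

It will be useful to prove the lower bounds in slightly greater generality. In
the rest of this section and in \S 5, $m\ge2$ may be any divisor of $q-1$. We
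let $\mu\subseteq\Fqstar$ be the subgroup of order $m$, with generator $\zeta$.
Every function $h:\mu^k\to\F_q$ is uniquely a linear combination of the
monomials $x^a$, $a\in\Z_m^k$, and $C_U$ denotes the span of those with
$a\in U$. We write $\rho(h)$ for the fraction of points of $\mu^k$ at which
$h\ne0$.

\begin{prop}\label{infoset}
For every $U\subseteq\Z_m^k$ there is a set $I\subseteq\mu^k$ with $|I|=|U|$
such that, for each $y\in\mu^k$, the elements of $C_U$ are determined by their
values on $yI$. In particular, a polynomial $h$ with exactly $t\ge1$ terms has
$\rho(h)\ge1/t$.
\end{prop}

\begin{proof}
The matrix $(x^a)_{a\in U,\,x\in\mu^k}$ has rank $|U|$. Let $I$ index the
columns of an invertible maximal submatrix. Replacing $I$ by $yI$ multiplies
row $a$ by $y^a\ne0$. For the last claim, take $U$ to be the set of exponents
of $h$. Then $h$ is nonzero somewhere on each $yI$, and we average over $y$.
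\end{proof}

We write $\Ent$ for Shannon entropy with natural logarithms. An $\F_q$-valued
random variable that is nonzero with probability $\theta$ has entropy at most
$H(\theta)$.

\begin{prop}\label{entropy}
Let $0<\delta\le1-1/q$. On a finite probability space, let $h:\mu^k\to\F_q$ be
a random function, $U\subseteq\Z_m^k$ a random set, and $W$ a random variable.
Suppose that $W$ determines $U$ and the coefficients of $h$ outside $U$, and
that
\begin{equation}\label{hyp}
\E\big(|U|\,\rho(h)\big)\le\delta\,\E|U|.
\end{equation}
Then $\Ent(h\mid W)\le H(\delta)\,\E|U|$.
\end{prop}

\begin{proof}
Condition on a value of $W$, and put $\theta=\E(\rho(h)\mid W)$. Now $h$ lies
in a fixed coset of $C_U$, so it is determined by its values on any of the sets
$yI$ of Proposition~\ref{infoset}. Its entropy is therefore at most
$\sum_{x\in I}H(\Pr[h(yx)\ne0])$. Averaging over $y$ and using concavity twice,
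we find that it is at most
$$|U|H(\theta)\le|U|\big(H(\delta)+H'(\delta)(\theta-\delta)\big).$$
Now average over $W$. The term involving $H'(\delta)\ge0$ contributes at most
$0$, by (\ref{hyp}).
\end{proof}

Finally, we recall the fact behind univariate sparse interpolation.

\begin{prop}\label{prony}
Suppose that at most $\beta$ of the elements $c_u\in\F_q$, $u\in\Z_m$, are
nonzero. Then all the $c_u$ are determined by the $2\beta$ sums
$\sum_uc_u\zeta^{uj}$, $0\le j<2\beta$.
\end{prop}

\begin{proof}
The difference of two solutions has at most $2\beta$ nonzero entries, and the
corresponding columns of the Vandermonde matrix are linearly independent.
\end{proof}

\section{Further examples: convex polytopes with $q\ge4$}\label{sec:four}

In this section $m=q-1\ge3$. We show that convexity then forces Minkowski sums
with far more summands than the $O(\log n)$ found in \S 2. The result is not
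used in \S 5.

We need one fact from \cite[Chapters 8 and 10]{od}. Let $\Omega$ be a set with
$m$ elements, and give $\Omega^n$ the uniform probability measure. A real
function $g$ on $\Omega^n$ has an orthogonal decomposition $g=\sum_Ig^I$ over
the subsets $I\subseteq\{1,\ldots,n\}$. It is characterized by the property
that $g_J=\sum_{I\subseteq J}g^I$ is the average of $g$ over the coordinates
outside $J$. The general hypercontractivity theorem gives, for $p\ge2$,
\begin{equation}\label{hyper}
\|g\|_p^2\le\sum_I(pm)^{|I|}\|g^I\|_2^2.
\end{equation}

\begin{thm}\label{convex}
Let $q\ge4$, and let $P\subset[0,q-2]^n$ be a lattice polytope such that $C_P$
has rate $R>1/2$. Put $j=\lfloor(R-\frac12)\sqrt n/m\rfloor$. Then $P$ contains
a lattice translate of a $j$-dimensional coordinate unit cube, and
$$d(C_P)\le(1-1/m)^jN.$$
\end{thm}

\begin{proof}
A cube with coordinate directions $J$ gives a codeword
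$x^a\prod_{i\in J}(x_i-1)$ of the stated weight, so it suffices to find the
cube. Assume $j\ge1$. Move the center of $[0,m-1]^n$ to the origin. The lattice
points of the box become $\Omega^n$, where
$\Omega=\{-\frac{m-1}2,\ldots,\frac{m-1}2\}$. Let $g$ be the indicator function
of $P$ on $\Omega^n$. Then $g^\emptyset=R$ and
$\sum_{I\ne\emptyset}\|g^I\|_2^2\le1/4$.

Choose a set $J$ of $j$ coordinates uniformly at random. The function $g_J-R$
depends on only $j$ coordinates, so $\max|g_J-R|^2\le m\|g_J-R\|_{2j}^2$. A
given $I$ lies in $J$ with probability at most $(j/n)^{|I|}$, and $2mj^2\le n$.
By (\ref{hyper}),
$$\E\max|g_J-R|^2\le m\sum_{I\ne\emptyset}\Big(\frac{2mj^2}n\Big)^{|I|}\|g^I\|_2^2
\le\frac{m^2j^2}{2n}<\Big(R-\frac12\Big)^2.$$
So we can fix $J$ such that $g_J>1/2$ everywhere.

Write points as $(y,z)$, where $y$ consists of the coordinates in $J$. A convex
set that contains more than half of a finite centrally symmetric set contains
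two opposite points, and hence the center. Thus $(y,0)\in P$ for all
$y\in\Omega^J$, and therefore for all real $y$ with $|y_i|\le(m-1)/2$. If $m$
is odd, $[0,1]^J\times\{0\}$ is the required cube.

If $m$ is even, partition $\Omega^n$ according to the vector $\sigma$ of signs
of $z$. The part with signs $\sigma$ is symmetric about $(0,m\sigma/4)$. Since
$R>1/2$, one of these centers lies in $P$. Its convex combination with $(y,0)$,
with weights $2/m$ and $1-2/m$, is $((1-2/m)y,\sigma/2)$. For $m\ge4$ we have
$(1-2/m)(m-1)/2>1/2$. So $P$ contains $[-\frac12,\frac12]^J\times\{\sigma/2\}$,
a unit cube with vertices in $\Omega^n$.
\end{proof}

\section{Main theorem}\label{sec:five}

We now count sparse polynomials of small weight. Let $f=\sum_{a\in T}c_ax^a$
have $r$ terms. We will reconstruct its exponents one coordinate at a time.
Once a term is distinguished from the others by the coordinates already found,
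its next coordinate costs one further value of $f$. This accounts for $nr$
values, each of entropy at most $H(\delta)$ on average. The difficulty is that
terms which have not yet been distinguished may cancel. We will see that a
random linear change of the exponents makes this cheap to handle.

We organize a set $T\subseteq\Z_m^n$ with $r\ge1$ elements as a rooted tree.
For $0\le k\le n$, let $T_k\subseteq\Z_m^k$ be the set of prefixes of length
$k$ of elements of $T$. These are the {\it nodes} of level $k$, and the
children of a node are its extensions in $T_{k+1}$. For a node $\alpha$, let
$t(\alpha)$ be the number of elements of $T$ that extend it, and let
$b(\alpha)$ be its number of children. Summing over the nodes of level less
than $n$ gives
\begin{equation}\label{branch}
\sum_\alpha\big(b(\alpha)-1\big)=r-1.
\end{equation}

Call a node {\it fresh} if it is the root or has a sibling. By (\ref{branch})
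there are fewer than $2r$ fresh nodes. The {\it age} of a node is its distance
from its nearest fresh ancestor; fresh nodes have age $0$. A node of age $j$ is
the only descendant of that ancestor at distance $j$. Hence, for every $L\ge1$,
\begin{equation}\label{young}
\text{at most $2Lr$ nodes have age less than $L$.}
\end{equation}

\begin{prop}\label{tree}
Let $T$ be a random $r$-element subset of $\Z_m^n$ whose distribution is
invariant under $\GL_n(\Z_m)$. Let $L\ge1$ be an integer and $K=2^L$. Then:
\begin{enumerate}
\item The expected number of nodes $\alpha$ with $t(\alpha)\ge2$ and age at
least $L$ is at most $4r/K$.
\item $\E\sum_\alpha(1-1/t(\alpha))^K\le12r/K$, where the sum is over all nodes.
\end{enumerate}
\end{prop}

\begin{proof}
We may assume that $T=MT'$, where $T'$ is fixed and $M$ is uniform in
$\GL_n(\Z_m)$. We expose the rows of $M$ one at a time.

Suppose that the first $k<n$ rows annihilate a given vector $v\ne0$. We claim
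that the next row annihilates $v$ with conditional probability at most $1/2$.
Given the first $k$ rows, the last $n-k$ coordinates of $Mv$ are uniformly
distributed on a nonzero orbit of $\GL_{n-k}(\Z_m)$. If a vector in this orbit
has first coordinate $0$, add its first nonzero coordinate to its first
coordinate. This maps such vectors injectively to vectors of the orbit with
nonzero first coordinate, which proves the claim.

For (1), the first $k$ rows determine the fresh nodes of level $k$ and the
elements of $T'$ lying over each. Consider such a node with $t\ge2$. By the
claim, it has only one descendant at distance $j$ with conditional probability
at most $2^{-j}$. Summing over $j\ge L$ and over the fresh nodes gives at most
$2r\cdot2/K$.

For (2), fix $a\in T'$. Let $s_k$ be the number of $a'\in T'\setminus\{a\}$
such that $Ma'$ and $Ma$ agree in the first $k$ coordinates, and put $s_k=0$
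for $k\ge n$. By the claim, the expectation of $s_{k+1}$ given the first $k$
rows is at most $s_k/2$. Fix $i\ge0$, and let $\tau$ be the first level with
$s_\tau<2^{i+1}$. Markov's inequality gives
$\Pr[s_{\tau+j}\ge2^i]\le\min(1,2^{1-j})$. Summing over $j\ge0$, the expected
number of levels with $2^i\le s_k<2^{i+1}$ is at most $3$.

Share the summand of each node equally among the elements lying over it. At
level $k$ the share of $a$ is $t^{-1}(1-1/t)^K$ with $t=s_k+1$. This is $0$ if
$s_k=0$. Since $e^{-x}\le x^{-2}$ for $x>0$, it is at most
$\min(1/t,\,t/K^2)$ in general. So the expected total share of $a$ is at most
$$3\sum_{i\ge0}\min\big(2^{-i},\,2^{i+1}/K^2\big)\le3\Big(\frac2K+\frac2K\Big).$$
Summing over $a$ proves (2).
\end{proof}

\begin{prop}\label{count}
Let $r\ge1$ and $0<\delta\le1-1/q$. Let $L\ge3$ be an integer and $K=2^L$. Let
$\mathcal F$ be the set of functions $f:\mu^n\to\F_q$ with exactly $r$ terms
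and $\rho(f)\le\delta$. Then
$$|\mathcal F|\le\exp\Big(r\,(n+7LK^2)\,H(\delta)+\frac{17r}K\ln(nmK)\Big).$$
\end{prop}

\begin{proof}
Assume that $\mathcal F$ is nonempty, and let $f=\sum_{a\in T}c_ax^a$ be
uniform in $\mathcal F$. An invertible linear change of the exponents permutes
the points of $\mu^n$, so it preserves $\mathcal F$. Thus
Proposition~\ref{tree} applies to $T$. Choose $w_1,\ldots,w_K\in\mu^n$
uniformly, independently of each other and of $f$. Then
$$\ln|\mathcal F|=\Ent(f\mid w_1,\ldots,w_K).$$
We bound this entropy by revealing data that determine $f$.

For a node $\alpha$ and a point $w\in\mu^n$, put
$$c_\alpha(w)=\sum_{a\in T,\ a\text{ extends }\alpha}c_aw^a.$$
These are the coefficients of a restriction of $f$: for $x\in\mu^k$,
\begin{equation}\label{slice}
f\big(w\cdot(x,1,\ldots,1)\big)=\sum_{\alpha\in T_k}c_\alpha(w)\,x^\alpha.
\end{equation}
We call this function on $\mu^k$ the {\it $k$-slice at $w$}.

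\smallskip\noindent{\it Step 1: the side information.}
Call a node $\alpha$ of level less than $n$ {\it exceptional} if $b(\alpha)>K$,
or if $t(\alpha)\ge2$ and its age is at least $L$. By (\ref{branch}) and
Proposition~\ref{tree}(1), the expected number of exceptional nodes is at most
$5r/K$.

Call a node $\alpha$ {\it hidden} if $c_\alpha(w_i)=0$ for all $i$. By
Proposition~\ref{infoset}, this has probability at most $(1-1/t(\alpha))^K$
given $f$. By Proposition~\ref{tree}(2), the expected number of hidden nodes is
at most $12r/K$.

Name a node of level $k<n$ by $k$ and its position in the lexicographic order
on $T_k$. There are at most $nr$ possible names. Let $A$ be the following set
of records:
\begin{itemize}
\item for each exceptional node $\alpha$, its name and the number $b(\alpha)$;
\item for each hidden node other than the root, the name of its parent and its
own last coordinate.
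\end{itemize}
There are $2nmr$ possible records, and $\E|A|\le17r/K\le2nmr$. The indicator of
an event of probability $p$ has entropy at most $p\ln(e/p)$. This function of
$p$ is concave and increasing on $[0,1]$, so
\begin{equation}\label{side}
\Ent(A)\le\frac{17r}K\ln\frac{2e\,nmK}{17}\le\frac{17r}K\ln(nmK).
\end{equation}

\smallskip\noindent{\it Step 2: quiet and busy nodes.}
Call a node of level less than $n$ {\it quiet} if it has age at least $L$ and
is not exceptional. A quiet node has $t(\alpha)=1$. Call the other nodes of
level less than $n$ {\it busy}. For a busy node, put $\beta(\alpha)=b(\alpha)$
if it is exceptional, and $\beta(\alpha)=K$ otherwise. In both cases
$b(\alpha)\le\beta(\alpha)$. These notions depend only on $T$, and at level $k$
they can be read off from $T_k$ and $A$.

A busy node that is not exceptional has age less than $L$. So (\ref{young}) and
(\ref{branch}) give
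\begin{equation}\label{budget}
\E\sum_{\alpha\text{ busy}}\beta(\alpha)\le2LKr+r+5r/K\le3LKr.
\end{equation}

\smallskip\noindent{\it Step 3: the reconstruction.}
Reveal $A$. We then reveal a sequence of slices, so that for $k=0,1,\ldots,n$
in turn,
\begin{equation}\label{state}
\text{$T_k$ and the values $c_\alpha(w_i)$, for $\alpha\in T_k$ and
$1\le i\le K$, are known.}
\end{equation}
With each slice we specify a known set $U$, outside which its coefficients are
already known. For $k=0$, reveal the $K$ values $f(w_i)$. These are the
$0$-slices at the $w_i$, and each has $|U|=1$.

Suppose that (\ref{state}) holds for some $k<n$. Let $z\in\mu^n$ have $\zeta$
in position $k+1$ and $1$ elsewhere. For $\alpha\in T_k$ and $j\ge0$,
\begin{equation}\label{children}
c_\alpha(w_iz^j)=\sum_{u\,:\,(\alpha,u)\in T_{k+1}}c_{(\alpha,u)}(w_i)\,\zeta^{uj}.
\end{equation}

First reveal the $k$-slice at $w_1z$, with $U=T_k$. A quiet node $\alpha$ has a
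single child $(\alpha,u)$. Since $c_\alpha$ is a single term, it never
vanishes. So $\zeta^u=c_\alpha(w_1z)/c_\alpha(w_1)$ is now known. Hence we know
$u$, the values $c_{(\alpha,u)}(w_i)=c_\alpha(w_i)$, and the values
(\ref{children}) for all $i$ and $j$.

Next, for $j=1,2,\ldots,2\max(K,m)-1$ in turn, reveal the $k$-slices at
$w_1z^j,\ldots,w_Kz^j$, each with
$$U=\{\alpha\in T_k:\alpha\text{ is busy and }j<2\beta(\alpha)\}.$$
We check that the coefficients outside $U$ are known. They are zero outside
$T_k$, and we have dealt with the quiet nodes. If $\alpha$ is busy and
$j\ge2\beta(\alpha)$, then for each $i$ we know the first $2\beta(\alpha)$
terms of the sequence (\ref{children}). By Proposition~\ref{prony} they
determine the whole sequence.

At the end, Proposition~\ref{prony} gives the coefficient of $\zeta^{uj}$ in
(\ref{children}) for every busy $\alpha$, every $i$ and every $u\in\Z_m$. A
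child that is not hidden has a nonzero coefficient for some $i$, and the hidden
children are listed in $A$. So (\ref{state}) holds for $k+1$. When $k=n$ we
know $T$ and the values $c_aw_1^a$, and hence $f$.

\smallskip\noindent{\it Step 4: the entropy of the slices.}
Let $h$ be one of the revealed slices, and let $W$ consist of the $w_i$, the
set $A$ and the earlier slices. Each $w_i$ is uniform and independent of $f$,
so $\E(\rho(h)\mid f)=\rho(f)\le\delta$. The set $U$ attached to $h$ depends
only on $f$. Thus (\ref{hyp}) holds, and Proposition~\ref{entropy} gives
$\Ent(h\mid W)\le H(\delta)\,\E|U|$.

By (\ref{budget}), the sum of $\E|U|$ over all revealed slices is at most
$$K+nr+2K\cdot3LKr\le(n+7LK^2)\,r.$$
The proposition follows from (\ref{side}) and the chain rule for entropy.
\end{proof}

\begin{cor}\label{count2}
There is an absolute constant $C$ with the following property. Put
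$\lambda=\ln(qn)$ and
$$\Phi(\delta)=(n+C\lambda^3)H(\delta)+C\lambda^{-1/4}.$$
For all $r\ge1$ and $0<\delta\le1-1/q$, at most $e^{r\Phi(\delta)}$ functions
$f:\mu^n\to\F_q$ have exactly $r$ terms and $\rho(f)\le\delta$. There are none
if $r<1/\delta$.
\end{cor}

\begin{proof}
Note that $\lambda>1$. In Proposition~\ref{count}, let $K$ be the least power
of $2$ with $K\ge8\lambda^{5/4}$. The last claim is
Proposition~\ref{infoset}.
\end{proof}

We can now prove the two theorems of the introduction, where $m=q-1$.

\begin{proof}[Proof of Theorem~\ref{mainth}]
The statement about the rate is the law of large numbers. Fix
$0<\varepsilon<1$, and put
$$\delta=(1-\varepsilon)\frac DN=(1-\varepsilon)\frac{\ln(1/R)}{n\lambda}.$$
Then $H(\delta)\le\delta\ln(eq/\delta)=(1+o(1))\delta\lambda$. Also
$\lambda\to\infty$, and the hypothesis on $q$ gives $\lambda^3=o(n)$. So
$\Phi(\delta)\le(1-\varepsilon/2)\ln(1/R)$ for large $n$. A function with $r$
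terms lies in $C_S$ with probability $R^r$. By Corollary~\ref{count2},
\begin{equation}\label{union}
\Pr[d(C_S)\le\delta N]\le\sum_{r\ge1/\delta}R^re^{r\Phi(\delta)}
\le\sum_{r\ge1/\delta}R^{\varepsilon r/2}=o(1).
\end{equation}
This proves (1).

For the upper bounds, put $Y=(1-\varepsilon)N/D$, so that $Y/n\to\infty$. In
(2), let $r$ be the largest power of $\ell$ with $r\le Y$. Then $r>Y/\ell$. In
(3), let $\ell_1,\ell_2$ be the two primes, and let $r$ be the largest integer
of the form $\ell_1^i\ell_2^j$ with $r\le Y$. The positive multiples of
$\ln\ell_2$ are dense modulo $\ln\ell_1$, so $r=(1-o(1))Y$. In both cases,
Propositions~\ref{cosets} and~\ref{upper} give $d(C_S)\le N/r$ with probability
tending to $1$. As $\varepsilon$ is arbitrary, (2) and (3) follow.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{tradeoff}]
The upper bound is Proposition~\ref{cube}. For the lower bound, let $S$ be a
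random set of density $R=e^{-\Phi(\delta)}/5$. By Corollary~\ref{count2}, the
expected number of nonzero $f\in C_S$ with $\rho(f)\le\delta$ is at most
$\sum_{r\ge1}5^{-r}=1/4$. Delete from $S$ one exponent of each such $f$. For
some choice of $S$, this leaves a code with relative distance greater than
$\delta$ and dimension at least $RN-1/4$. A single monomial also spans a code
with relative distance greater than $\delta$. Since $\max(1,RN-1/4)\ge RN/2$,
we can take $c=e^{-C}/10$.
\end{proof}

\begin{exm}
For $q=3$ and $\delta=1/10$ we have $H(\delta)/\ln2<0.57$. So for large $n$
there are polytopes $P\subset[0,1]^n$ whose ternary toric codes have
$d(C_P)\ge N/10$ and dimension at least $N^{0.43}$. The polytopes
$\{\sum a_i\le t\}$ of \S 3 reach this distance only for $t\le3$, where the
dimension is $O(\log^3N)$.
\end{exm}

The count also applies to codes over fields that do not contain the $m$-th roots
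of unity.

\begin{exm}\label{abelian}
Fix a prime power $s$, an integer $m\ge2$ prime to $s$, and $0<R<1$. Let $\nu$
be the order of $s$ modulo $m$, and let $q=s^\nu$. Form $S\subseteq\Z_m^n$ by
including each orbit of $a\mapsto sa$ independently with probability $R$. The
space $C_S$ of functions on $\mu^n$ is stable under $f\mapsto f^s$. So its
$\F_s$-valued elements form a code of dimension $|S|$ over $\F_s$. This code is
translation invariant, that is, it is an ideal in the group algebra of $\mu^n$.

A given set of $r$ exponents lies in $S$ with probability at most $R^{r/\nu}$.
Thus (\ref{union}) applies with $R^{1/\nu}$ in place of $R$. With probability
tending to $1$, we obtain an abelian code over $\F_s$ with length $N=m^n$, rate
$R+o(1)$ and
$$d\ge(1-o(1))\frac{\ln(1/R)}{\nu}\cdot\frac N{n\ln n}.$$
For $s=2$ and $m=3$ these are binary abelian codes of length $3^n$, a class
studied by Berman \cite{ber}. The best earlier bound known to us for this class
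at constant rate is $d\ge N^{\kappa-o(1)}$ with $\kappa=\log6/\log27<0.544$,
due to Dash, Nandakishore, Natarajan and Krishnan \cite{dnnk}.
\end{exm}

These codes are not explicit. However, one code of fixed size already yields an
explicit family, in the same way that a large kernel does for polar codes
\cite{ksu}.

\begin{exm}
Fix $q$, $m$ and $0<\gamma<1/3$. By Theorem~\ref{mainth} or
Example~\ref{abelian}, there are an integer $n_0$ and a set
$S_0\subseteq\Z_m^{n_0}$ such that $C_{S_0}$ has rate at least $1-\gamma$ and
relative distance $\delta_0\ge m^{-\gamma n_0}$. A finite search finds them.
Let $S(t,u)\subseteq(\Z_m^{n_0})^t$ consist of the $t$-tuples with at most $u$
entries outside $S_0$. We claim that every nonzero $f\in C_{S(t,u)}$ satisfies
$$\rho(f)\ge\delta_0^{\,t}\,m^{-n_0u}.$$

This is clear for $t=0$. For $t\ge1$, write $f=\sum_ay^af_a(x)$, where $y$ is
the last block of variables. Suppose first that $f_a=0$ for all $a\notin S_0$.
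Choose $a$ with $f_a\ne0$; then $f_a\in C_{S(t-1,u)}$. Wherever $f_a(x)\ne0$,
the function $f(x,\cdot)$ is a nonzero word of $C_{S_0}$, so it has
$\rho\ge\delta_0$. Otherwise, choose $a\notin S_0$ with $f_a\ne0$; then
$f_a\in C_{S(t-1,u-1)}$. Wherever $f_a(x)\ne0$, the function $f(x,\cdot)$ is
nonzero, so it has $\rho\ge m^{-n_0}$. The claim follows by induction.

Take $u=\lfloor2\gamma t\rfloor$ and let $t\to\infty$. The rate tends to $1$ by
the law of large numbers, while $d\ge N^{1-3\gamma}$. If $S_0$ is a union of
orbits as in Example~\ref{abelian}, then so is $S(t,u)$. We therefore obtain
explicit generalized toric codes, and explicit binary abelian codes on
$\Z_3^n$, with these parameters.
\end{exm}

\end{document}
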